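# A short proof that reflected Brownian motions converge to the KPZ fixed point, and of the variational formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica, Quastel and Remenik found a Fredholm determinant formula for one-sided reflected Brownian motions. They used it to prove convergence to the KPZ fixed point and to identify the fixed point with the evolution driven by the directed landscape. We give a simpler proof of all three results. The exact formula follows from Itô's formula, optional stopping and polynomial interpolation. No determinantal point process, biorthogonalization, TASEP limit or trace-norm estimate is needed.

## 1. Introduction

### 1.1 The theorems

Let $W_k$, $k\in\mathbb Z$, be independent two-sided standard Brownian motions. For $s\le s'$ and $k\le k'$, put
$$G(s,k;s',k')=\max_{s=s_k\le\dots\le s_{k'+1}=s'}\ \sum_{j=k}^{k'}\big(W_j(s_{j+1})-W_j(s_j)\big).$$
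Given a nonincreasing $X_0:\mathbb Z\to(-\infty,\infty]$, the *reflected Brownian motions* are
$$X_T(n)=\inf_{\ell\le n}\big[X_0(\ell)-G(0,\ell;T,n)\big].\tag{1}$$
The data are *one-sided* if $X_0(\ell)=\infty$ for $\ell\le0$ and $\xi_\ell:=X_0(\ell)$ is finite for $\ell\ge1$. Then (1) is Skorokhod's reflection formula: $X(k)=\xi_k-W_k-\Lambda_k$, where $\Lambda_1=0$ and $\Lambda_k$ is continuous, nondecreasing, and increases only when $X(k)=X(k-1)$.

Write $y^{[k]}=y^k/k!$ and $y_+^{[k]}=y^{[k]}\mathbf 1_{y\ge0}$. Let $p_T$ be the centred Gaussian density of variance $T$. Define Hermite functions and polynomials by
$$\psi_n=(-\partial)^np_T,\qquad \sum_{n\ge0}\bar\psi_n(y)w^n=e^{yw-Tw^2/2}.$$
Under $\mathbb E_\eta$, let $B$ be a random walk from $\eta$ with $\mathrm{Exp}(1)$ steps to the left, and let $\tau=\inf\{k\ge0:B_k\ge\xi_{k+1}\}$. Set
$$U(n,z;n',z')=(z-z')_+^{[n'-n-1]}\,\mathbf 1_{n<n'},$$
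$$R(n,z;n',z')=\int_{\mathbb R}\psi_n(\eta-z)\,\mathbb E_\eta\big[e^{\eta-B_\tau}\bar\psi_{n'-1-\tau}(B_\tau-z');\,\tau<n'\big]\,d\eta .$$

**Theorem 1** ([NQR, Theorem 2.1]). *For one-sided data, $T>0$, $a_1,\dots,a_{N-1}\in[-\infty,\infty)$ and $a_N\in\mathbb R$,*
$$\mathbb P\big(X_T(n)\ge a_n,\ 1\le n\le N\big)=\det(I+U-R),$$
*where the Fredholm determinant is taken on $\{(n,z):1\le n\le N,\ z\le a_n\}$.*

Taking $a_n=-\infty$ for the unobserved labels gives the $m$-point formula.

Let UC be the set of upper semicontinuous $f:\mathbb R\to[-\infty,\infty)$, $f\not\equiv-\infty$, such that $f(y)\le\gamma(1+|y|)$ for some $\gamma\ge0$. *Hypograph convergence* $f_k\to f$ means two things:

- $\limsup f_k(y_k)\le f(y)$ whenever $y_k\to y$;
- for each $y$ there are $y_k\to y$ with $f_k(y_k)\to f(y)$.

This is local Hausdorff convergence of hypographs, and it is separable and metrizable. As in [MQR], *convergence in UC* is hypograph convergence with a common constant $\gamma$. For random functions it means convergence in law in the hypograph topology, with tight constants $\gamma$.

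Put $T=t\delta^{-3}$; the parameter of [NQR] is $\varepsilon=\delta^2$. For $t\ge0$, define $h_t^\delta$ by linear interpolation of
$$h^\delta_t\big(\tfrac12\delta^2(T-n)\big)=-\delta\big(X_T(n)+T+n\big),\qquad n\in\mathbb Z.$$
Let $\mathfrak h(t,\cdot\,;f)$ be the KPZ fixed point of [MQR], and let $\mathcal L$ be the directed landscape of [DOV]. Both are recalled in §1.3.

**Theorem 2** ([NQR, Theorem 3.1]). *Let the initial data, which may be two-sided and random, be independent of $W$. If $h_0^\delta\to h_0$ in law in UC as $\delta\to0$, then $h_t^\delta\to\mathfrak h(t,\cdot\,;h_0)$ in law in UC for every $t>0$. The convergence also holds in the locally uniform topology.*

**Theorem 3** ([NQR, Corollary 4.2]). *Let $f\in\mathrm{UC}$. The process equal to $f$ at time $s$, and to*
$$x\mapsto\sup_y\big[f(y)+\mathcal L(y,s;x,t)\big]$$
*at times $t>s$, is almost surely continuous from $[s,\infty)$ to UC. It has the law of the KPZ fixed point started from $f$ at time $s$.*

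### 1.2 Earlier proofs and what is new

The proof of Theorem 1 in [NQR] rests on the following chain.

1. Warren's transition density [W] is written as a marginal of a signed measure on Gelfand–Tsetlin patterns.
2. The Eynard–Mehta theorem gives a kernel in terms of unknown biorthogonal functions [S, BFPS, WFS].
3. These functions are found from their TASEP analogues in [MQR].
4. They are summed using a time-reversed walk and polynomial continuation.

Theorems 2 and 3 are then deduced from [DOV] and from trace-norm convergence of the kernel. The latter uses inclusion–exclusion and asymptotic estimates from [WFS].

Such formulas have since been extended to other systems [MR, A] and derived from discrete last passage models [R]. For TASEP there is also a construction by non-intersecting paths [BLSZ], and a direct check that the Fredholm determinant solves the backward equation [NQR2]. Transferring a lattice formula to Theorem 1 requires a further scaling limit. Related finite determinants are converted to other Fredholm determinants in [BLL, LT, P]. Dauvergne and Virág [DV] gave a second proof of Theorem 3, by showing that exponential last passage percolation converges to the landscape.

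The new contribution is the proof, chiefly the following two observations.

- The hitting expectation in $R$ simply truncates the polynomial $(y-\xi_i)^{i-1}$ at $\xi_i$ (Lemma 5).
- Inverting $I+U$ performs Abel–Goncharov interpolation, which prescribes the $(k-1)$st derivative of a polynomial at the $k$th node (Lemma 6).

Together they reduce the Fredholm determinant to an $N\times N$ determinant, which Itô's formula identifies as the required probability. This replaces all four steps above.

The scaling limit then needs only dominated convergence, and we prove the required asymptotics directly. We also prove the uniform bound needed for data of unbounded support (Lemma 9). The corresponding step in [NQR], Proposition 4.1, is stated for compactly supported limits. No result proved in [NQR] is used.

### 1.3 Quoted results

Theorem 1 uses only (D) below. Items (A) and (B) are the constructions of the two objects that Theorem 3 compares, and [NQR] relies on both constructions as well. Neither says anything about the other object.

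**(A) The KPZ fixed point** [MQR, §§3–4]. This is a time-homogeneous Markov process on UC, covariant under spatial translations and continuous in $x$ for $t>0$. Its finite-dimensional distributions at time $t>0$ depend continuously on $f\in\mathrm{UC}$. For $t\lambda>|x|$, let
$$A_x(r)=\frac1{2\pi i}\int_{\lambda+i\mathbb R}e^{t\zeta^3/3+x\zeta^2-r\zeta}\,d\zeta
=t^{-1/3}e^{\frac{2x^3}{3t^2}+\frac{rx}{t}}\mathrm{Ai}\big(t^{-1/3}r+t^{-4/3}x^2\big).$$
Suppose $f=-\infty$ on $(0,\infty)$. Let $\mathbf B$ be a Brownian motion of variance $2$ per unit time, and let $\boldsymbol\tau=\inf\{y\ge0:\mathbf B(y)\ge-f(-y)\}$. For $x_1>\dots>x_m$,
$$\mathbb P\big(\mathfrak h(t,x_i;f)\le c_i,\ i\le m\big)=\det(I-K)\quad\text{on }\{(i,u):u\le-c_i\},$$
where
$$K(i,u;j,u')=-p_{2(x_i-x_j)}(u-u')\mathbf 1_{i<j}+\int_{\mathbb R} A_{x_i}(v-u)\,\mathbb E_v\big[A_{-x_j-\boldsymbol\tau}(\mathbf B(\boldsymbol\tau)-u');\boldsymbol\tau<\infty\big]dv.\tag{2}$$

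**(B) The directed landscape** [DOV, Theorem 1.5, Definition 10.1, Lemma 10.2, Corollary 10.7]. The field $\mathcal L(y,s;x,t)$ is continuous on $\{s<t\}$. It is invariant in law under space and time shifts, and independent over disjoint time intervals. For $r<s<t$,
$$\mathcal L(y,r;x,t)=\max_z\big[\mathcal L(y,r;z,s)+\mathcal L(z,s;x,t)\big].$$
Write $\mathcal L_t(y,x)=\mathcal L(y,0;x,t)$. For each $t_0$ there is a finite random $C$ such that
$$\big|\mathcal L_t(y,x)+(x-y)^2/t\big|\le Ct^{1/4}(1+|x|+|y|)^{1/2},\qquad x,y\in\mathbb R,\ 0<t\le t_0.\tag{3}$$
Put
$$D(s,k;s',k')=G(s,k;s',k')-(s'-s)-(k'-k),\qquad \pi_N(s,k)=\Big(\frac{s-k}{2N^{2/3}},\frac kN\Big).$$
After Brownian scaling, [DOV, Theorem 1.5] couples $\mathcal L$ with copies $D_N$ of $D$ so that
$$N^{-1/3}D_N(q;q')-\mathcal L(\pi_Nq;\pi_Nq')\to0\tag{4}$$
in probability, uniformly for $(\pi_Nq;\pi_Nq')$ in compact subsets of the domain of $\mathcal L$.

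**(C) GUE.** The variable $G(0,1;s,n)$ has the law of the top eigenvalue of an $n\times n$ GUE matrix $\mathbf M$ with entries of variance $s$ [B, GTW]. The Harer–Zagier formula [AGZ, Lemma 3.3.1] reads
$$\mathbb E\operatorname{tr}e^{\theta\mathbf M}=e^{s\theta^2/2}\sum_{k=0}^{n-1}\binom n{k+1}\frac{(s\theta^2)^k}{k!}
=\frac{e^{s\theta^2/2}}{2\pi i\,\theta}\oint\Big(1+\frac\theta w\Big)^ne^{s\theta w}\,dw,\tag{5}$$
where the contour encircles $0$.

**(D) Fredholm series** [AGZ, §3.4]. All Fredholm determinants are understood as Fredholm series. On a set $\{(k,z):1\le k\le N,\ z\le a_k\}$, call a kernel *tame* if
$$|K(k,z;k',z')|\le Ce^{(k+1)z-k'z'}.$$
Then $e^{-(k+1)z}Ke^{k'z'}$ is bounded, and its Fredholm series for the finite measure $e^zdz$ equals that of $K$. So the classical theory applies. Products of tame kernels are tame, the determinant is multiplicative, and finite-rank kernels give ordinary determinants. By Hadamard's inequality and dominated convergence, pointwise convergence of kernels with a common constant $C$ implies convergence of the determinants.

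## 2. Proof of Theorem 1

Let $Jf(z)=\int_{-\infty}^zf$, so that $J^k$ has kernel $(z-z')_+^{[k-1]}$. Let $P$ denote convolution with $p_T$.

### 2.1 The probability is a finite determinant

For $k\in\mathbb Z$, put $\phi_k(T,\cdot)=J^{k+1}p_T$, where negative powers of $J$ are derivatives. Each $\phi_k$ solves the heat equation, and $\phi_k'=\phi_{k-1}$. For $k\ge0$, $\phi_k(T,\cdot)$ is $P$ applied to $y_+^{[k]}$. The next lemma is an integrated form of Warren's formula, proved by his method [W].

**Lemma 4.** *For real $\alpha_1\ge\dots\ge\alpha_N$,*
$$\mathbb P\big(X_T(k)\ge\alpha_k,\ 1\le k\le N\big)=F(T,\xi):=\det\big[\phi_{i-k}(T,\xi_i-\alpha_k)\big]_{i,k=1}^N .$$

*Proof.* Both sides are continuous under increasing limits of $\alpha$. We may therefore assume that $\alpha_k-\alpha_{k+1}\ge2g>0$, and that no $\alpha_k$ is an atom of $X_T(k)$.

The function $F$ solves the heat equation in $\xi\in\mathbb R^N$. Also $\partial_{\xi_i}F=0$ when $\xi_i=\xi_{i-1}$, because the derivative of row $i$ is then row $i-1$. So for $\sigma>0$, the drift and reflection terms vanish in Itô's formula for $F(T+\sigma-s,X_s)$, $0\le s\le T$. The gradient of $F$ grows polynomially, and $\sup_{s\le T}|X_s(k)|$ has all moments. Hence
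$$F(T+\sigma,\xi)=\mathbb E\,F(\sigma,X_T).$$

Expand the determinant on the right and let $\sigma\to0$. The diagonal term converges boundedly and almost surely to the indicator of our event.

For a permutation $\pi\ne\mathrm{id}$, let $i$ be the first index it moves. Then $\pi(i)>i$ and $j:=\pi^{-1}(i)>i$. The term of $\pi$ contains the factors
$$\phi_{i-\pi(i)}\big(\sigma,X_T(i)-\alpha_{\pi(i)}\big)\quad\text{and}\quad\phi_{j-i}\big(\sigma,X_T(j)-\alpha_i\big).$$
The first spatial argument exceeds the second by at least $2g$. So either the first is at least $g$, or the second is at most $-g$. Since $i-\pi(i)<0$, in either case the corresponding factor is $O(e^{-c/\sigma})$. Every factor is $O(\sigma^{-N}(1+\max_{k\le N}|X_T(k)|)^N)$, so the term tends to $0$ in $L^1$. ∎

### 2.2 Hitting is truncation

Let $\mathcal V$ be the space of polynomials of degree less than $N$, with basis $q_i(y)=(y-\xi_i)^{[i-1]}$, $1\le i\le N$. For $q\in\mathcal V$, put
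$$Hq(\eta)=\mathbb E_\eta\big[e^{\eta-B_\tau}q^{(\tau)}(B_\tau);\ \tau<N\big].$$

**Lemma 5.** $Hq_i=q_i\mathbf 1_{[\xi_i,\infty)}$.

*Proof.* Since $\mathbb E_b[e^{-B_1}f(B_1)]=e^{-b}Jf(b)$, the sequence
$$M_k=e^{-B_k}(B_k-\xi_i)_+^{[i-1-k]},\qquad0\le k\le i-1,$$
is a martingale. If $\tau\le i-1$, then $B_\tau\ge\xi_{\tau+1}\ge\xi_i$, so $M_\tau=e^{-B_\tau}q_i^{(\tau)}(B_\tau)$. If $\tau\ge i$, then $B_{i-1}<\xi_i$, so $M_{i-1}=0$. This second event contributes nothing to $Hq_i$ either, because $\deg q_i<i$. Thus $Hq_i(\eta)=e^\eta\,\mathbb E_\eta M_{\tau\wedge(i-1)}=e^\eta M_0$. ∎

### 2.3 The resolvent is interpolation

The map $P$ is invertible on $\mathcal V$. The generating function of $\bar\psi_k$ shows that $P\bar\psi_k(y)=y^{[k]}$ and $\bar\psi_k'=\bar\psi_{k-1}$. With $\Gamma=PHP^{-1}$, the definition of $R$ therefore reads
$$R(n,z;n',z')=\big(\Gamma(\cdot-z')^{[n'-1]}\big)^{(n)}(z).$$
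By Lemma 5, $\Gamma$ maps $\mathcal V$ into the space $\mathcal S$ of smooth functions that, with all their derivatives, decay faster than any exponential at $-\infty$. Thus $R=\Delta\Gamma\Sigma$, where
$$\Delta f=\big(f^{(n)}|_{(-\infty,a_n]}\big)_{n=1}^N,\qquad
\Sigma g=\sum_{n=1}^N\int_{-\infty}^{a_n}(\cdot-z)^{[n-1]}g_n(z)\,dz\in\mathcal V .$$

The kernel $R$ is tame, since it decays rapidly in $z$ and is polynomial in $z'$. So is $U$, since $0\le U\le e^{n'(z-z')}\mathbf 1_{n<n'}$. Moreover $U$ is strictly triangular in the labels, so $\det(I+U)=1$ and $(I+U)^{-1}=\sum_{j<N}(-U)^j$. By (D),
$$\det(I+U-R)=\det\big(I-(I+U)^{-1}\Delta\Gamma\Sigma\big)=\det\nolimits_{\mathcal V}(I-\Pi\Gamma),\qquad\Pi:=\Sigma(I+U)^{-1}\Delta.\tag{6}$$
This finite-rank reduction is standard for extended kernels; compare [J].

Put $\alpha_k=\max_{n\ge k}a_n$ and $L_kf=f^{(k-1)}(\alpha_k)$.

**Lemma 6.** *For $f\in\mathcal S$ and $1\le k\le N$, we have $L_k\Pi f=L_kf$.*

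*Proof.* Let $g=(I+U)^{-1}\Delta f$, and extend each $g_n$ by zero to $\mathbb R$. Put $u_k=\sum_{n\ge k}J^{n-k}g_n$. The equation $(I+U)g=\Delta f$ says that $u_k=f^{(k)}$ on $(-\infty,a_k]$. On $(a_k,\infty)$ we have $u_k=Ju_{k+1}$. Since $\alpha_N=a_N$ and $\alpha_k=\max(a_k,\alpha_{k+1})$, downward induction gives $u_k=f^{(k)}$ on $(-\infty,\alpha_k]$.

For $n\ge k$, the function $g_n$ vanishes to the right of $\alpha_k$. Therefore
$$L_k\Sigma g=\sum_{n\ge k}\int_{-\infty}^{\alpha_k}(\alpha_k-z)^{[n-k]}g_n(z)\,dz=Ju_k(\alpha_k)=f^{(k-1)}(\alpha_k).\qquad∎$$

**Proof of Theorem 1.** The polynomial $Pq_i$ has leading term $y^{[i-1]}$, so the matrix $[L_kPq_i]$ is triangular with unit diagonal. Hence every linear map $Q$ on $\mathcal V$ has $\det Q=\det[L_kQPq_i]$. By Lemmas 6 and 5,
$$L_k(I-\Pi\Gamma)Pq_i=L_kP(q_i-Hq_i)=L_kP\big(q_i\mathbf 1_{(-\infty,\xi_i)}\big)=(-1)^{i+k}\phi_{i-k}(T,\xi_i-\alpha_k).$$
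The signs do not affect the determinant. By (6) and Lemma 4,
$$\det(I+U-R)=\mathbb P\big(X_T(k)\ge\alpha_k,\ 1\le k\le N\big).$$
Since the particles are ordered, this is the event in Theorem 1. ∎

## 3. The limit for finitely supported data

From now on $t>0$ is fixed, $T=t\delta^{-3}$, and $\delta$ is small. Constants $C,c>0$ do not depend on $\delta$.

Say that an integer $n=n(\delta)$ *has position $x$* if $\frac12\delta^2(T-n)\to x$. With $y=T+n+r/\delta$, define
$$A_n^\delta(r)=\delta^{-1}e^{y-T/2}\psi_n(y),\qquad\bar A_n^\delta(r)=\delta^{-1}e^{T/2-y}\bar\psi_{n-1}(y).$$
Let $g_d^\delta$ be the density of $\delta(E_1+\dots+E_d-d)$, where the $E_i$ are independent $\mathrm{Exp}(1)$ variables.

**Lemma 7.** *Let $n$ have position $x$, and fix $\lambda$ with $t\lambda\ge|x|+1$.*

*(a) $A^\delta_n\to A_x$ pointwise, and $|A_n^\delta(r)|\le Ce^{-\lambda r}$ for all $r$.*

*(b) $\bar A^\delta_n\to A_{-x}$ locally uniformly, and $|\bar A_n^\delta(r)|\le Ce^{-\lambda r}$ for $r\ge-1/\delta$.*

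*(c) If $n'$ has position $x'<x$, then $g^\delta_{n'-n}\to p_{2(x-x')}$ pointwise. For each $\mu>0$, $g^\delta_{n'-n}(r)\le C_\mu e^{\mu r}$ for all $r$.*

*Proof.* We have
$$\psi_n(y)=\frac1{2\pi i}\int_{\rho+i\mathbb R}w^ne^{Tw^2/2-yw}dw,\qquad
\bar\psi_{n-1}(y)=\frac1{2\pi i}\oint_{|w|=\rho}w^{-n}e^{-Tw^2/2+yw}dw$$
for any $\rho>0$. Substituting $w=1+\delta\zeta$ gives
$$A_n^\delta(r)=\frac1{2\pi i}\int\Theta_n(\zeta)e^{-r\zeta}d\zeta,\qquad
\bar A^\delta_n(r)=\frac1{2\pi i}\oint\frac{e^{r\zeta}}{\Theta_n(\zeta)}d\zeta,$$
where, by Taylor expansion,
$$\Theta_n(\zeta):=(1+\delta\zeta)^ne^{-n\delta\zeta+T\delta^2\zeta^2/2}\longrightarrow e^{t\zeta^3/3+x\zeta^2}\quad\text{locally uniformly}.$$
Laplace inversion likewise gives
$$g^\delta_{n'-n}(r)=\frac1{2\pi i}\int_{\mu+i\mathbb R}e^{r\zeta}\,\frac{\Theta_n(\zeta)}{\Theta_{n'}(\zeta)}\,d\zeta.$$
Parametrize each contour by a real $\theta$ as below. Let $Q(\theta)$ be the modulus of the integrand divided by its value at $\theta=0$. It suffices to bound $Q$ by a fixed integrable function. The stated bounds then come from the value at $\theta=0$, and the limits follow by dominated convergence, even along $r_\delta\to r$.

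(a) Take $\zeta=\lambda+i\theta$ and $\rho=1+\delta\lambda$. Then
$$Q=(1+\delta^2\theta^2/\rho^2)^{n/2}e^{-T\delta^2\theta^2/2}\le e^{-\frac12\delta^2(T-n/\rho^2)\theta^2}\le e^{-c\theta^2},$$
because $\frac12\delta^2(T-n/\rho^2)\to x+t\lambda\ge1$.

(b) Take $w=\rho e^{i\delta\theta}$, with $\rho=1-\delta\lambda$ and $|\theta|\le\pi/\delta$. Then $d\zeta=iw\,d\theta$ and $\zeta\to-\lambda+i\theta$. For $r\ge-1/\delta$,
$$\delta^2(y-2T\rho)=2t\lambda-2x+\delta r+o(1)\ge\tfrac12.$$
Consequently
$$\log Q=\rho(1-\cos\delta\theta)\big[T\rho(1+\cos\delta\theta)-y\big]\le-c\theta^2.$$
The substitution $\zeta\mapsto-\zeta$ identifies the limit as $A_{-x}$.

(c) Take $\zeta=\mu+i\theta$ and $\rho=1+\delta\mu$. Since $\delta^2(n'-n)\to2(x-x')>0$, Bernoulli's inequality gives
$$Q=(1+\delta^2\theta^2/\rho^2)^{-(n'-n)/2}\le(1+c\theta^2)^{-1}.$$
The limit $e^{(x-x')\zeta^2}$ of $\Theta_n/\Theta_{n'}$ is the Laplace transform of $p_{2(x-x')}$. ∎

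Now let $0=y_1<\dots<y_d$. Let $f$ equal $b_l\in\mathbb R$ at $-y_l$, and $-\infty$ elsewhere. Put $k_l=\lfloor2y_l\delta^{-2}\rfloor$ and $k_{d+1}=\infty$, and take the one-sided data
$$\xi_\ell=-k_l-b_l/\delta\qquad\text{for }k_l<\ell\le k_{l+1}.\tag{7}$$
These are ordered for small $\delta$. On the $l$th block, $h_0^\delta(-\frac12\delta^2\ell)=b_l-\delta(\ell-k_l)$, so $h_0^\delta\to f$ in UC.

**Proposition 8.** *Take the data (7), and let $n_1,\dots,n_m$ have positions $x_1>\dots>x_m$. Then, for all real $c_1,\dots,c_m$,*
$$\mathbb P\big(-\delta(X_T(n_i)+T+n_i)\le c_i,\ i\le m\big)\longrightarrow\mathbb P\big(\mathfrak h(t,x_i;f)\le c_i,\ i\le m\big).$$

*Proof.* In Theorem 1, multiply the kernel by $e^{z'-z}$, which does not change the determinant. Substitute $z=-T-n_i+u/\delta$, $z'=-T-n_j+u'/\delta$ and $\eta=v/\delta$. Put $V_k=\delta(B_k+k)$, so that $V_0=v$.

The walk $B$ decreases and $\xi$ is constant on blocks. Hence $\tau$ is the first $k_l$ with $V_{k_l}\ge-b_l$, or $\infty$ if there is none. Also $k_d<n_1$ for small $\delta$. So the probability equals $\det(I-K^\delta)$ on $\{(i,u):u\le-c_i\}$, where
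$$K^\delta(i,u;j,u')=-g^\delta_{n_j-n_i}(u-u')\mathbf 1_{i<j}+\int A^\delta_{n_i}(v-u)\,\Phi_j^\delta(v,u')\,dv,$$
$$\Phi^\delta_j(v,u')=\mathbb E\big[\bar A^\delta_{n_j-\tau}(V_\tau-u');\ \tau<\infty\big].$$

By Lemma 7(c) with $\mu=j$, the first term is uniformly tame and converges to the first term of (2).

In $\Phi_j^\delta$, the argument $V_\tau-u'$ is at least $c_j-\max_lb_l$, and $n_j-k_l$ has position $x_j+y_l$. By Lemma 7(b), the quantity inside the expectation is uniformly bounded. By the central limit theorem, $(V_{k_l})_l$ converges in law to $(\mathbf B(y_l))_l$. The first coordinate is exactly $v$, and the other limiting coordinates have no atoms. So Lemma 7(b) shows that $\Phi^\delta_j(v,u')$ converges to the expectation in (2).

It remains to dominate the integral. Fix $\lambda\ge m+1$ with $t\lambda\ge\max_i|x_i|+1$. For $\mu>0$,
$$\mathbb Ee^{\mu(V_k-v)}=e^{k\mu\delta}(1+\mu\delta)^{-k}\le e^{k\mu^2\delta^2/2}.$$
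Markov's inequality at $k_1,\dots,k_d$, with $\mu=\lambda+1$, gives
$$|\Phi_j^\delta(v,u')|\le C\,\mathbb P(\tau<\infty)\le C\min(1,e^{(\lambda+1)v}).$$
By Lemma 7(a), the integrand is at most $Ce^{\lambda u}\min(e^{-\lambda v},e^v)$ in modulus. Thus the second term is also uniformly tame, and it converges to the second term of (2). Now apply (D) and (A). ∎

## 4. A uniform bound on passage times

For $x,y\in\mathbb R$, put $\ell_y=\lfloor-2y\delta^{-2}\rfloor$, $n_x=\lfloor T-2x\delta^{-2}\rfloor$ and
$$S^\delta(y,x)=\delta D(0,\ell_y;T,n_x),$$
with value $-\infty$ if $\ell_y>n_x$. For $N=\lfloor\delta^{-3}\rfloor$, we have $\pi_N(0,\ell_y)\to(y,0)$ and $\pi_N(T,n_x)\to(x,t)$ locally uniformly. So in the coupling (4),
$$S^\delta\to\mathcal L_t\quad\text{locally uniformly, in probability}.\tag{8}$$

The next lemma controls distant starting points. Its proof uses the familiar device of bounding a maximum over endpoints by one longer passage time; compare [BSS, DV].

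**Lemma 9.** *For $\gamma>0$, let*
$$Z^\delta_\gamma=\sup_{x,y}\big[S^\delta(y,x)+\gamma|x-y|-|x|\big].$$
*Then $\mathbb Ee^{Z_\gamma^\delta}\le C_\gamma$ for all sufficiently small $\delta$.*

*Proof.* **One passage time.** Let $s=3T$ and fix $\beta\in\mathbb R$. Use (5) with $\theta=\delta$, on the circle of radius $\nu=1+(\beta-\frac12)\delta$. There $|1+\delta/w|\le1+\delta/\nu$, and
$$\int_{-\pi}^\pi e^{-s\delta\nu(1-\cos\varphi)}d\varphi\le C\delta.$$
Since $\log(1+\delta/\nu)=\delta-\beta\delta^2+O(\delta^3)$, we obtain, for all $n\ge1$,
$$\log\mathbb Ee^{\delta D(0,1;s,n)}\le C+n\big[\log(1+\delta/\nu)-\delta\big]+\beta s\delta^2\le C-\beta\delta^2(n-s)+Cn\delta^3 .$$
Now $n\delta^3\le3t+\delta^3|n-s|$. Taking $\beta=\pm(\gamma+2)$ gives, for small $\delta$,
$$\mathbb Ee^{\delta D(0,1;s,n)}\le Ce^{-(\gamma+1)\delta^2|n-s|}.\tag{9}$$

**A box of endpoints.** Let $M=\lceil\delta^{-2}\rceil$ and $T_0=\lfloor T\rfloor$. For $i,j\in\mathbb Z$, let $S_{ij}$ be the maximum of $\delta D(0,\ell;T,n)$ over the box
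$$iM\le\ell\le(i+1)M,\qquad jM\le n-T_0\le(j+1)M.$$
Ignore boxes containing no pair $\ell\le n$. Put $q=(-T,iM-T_0)$ and $q'=(2T,jM+2T_0)$. Concatenating paths gives
$$\delta D(q;q')\ge Y+S_{ij}+Y',\qquad Y=\min_\ell\delta D(q;0,\ell),\quad Y'=\min_n\delta D(T,n;q'),$$
where the minima run over the two sides of the box.

The three summands are independent, since they use disjoint time intervals. By translation invariance, $Y$ and $Y'$ each stochastically dominate $\inf_{|x|\le2}S^\delta(0,x)$, which is tight by (8). Hence $\mathbb Ee^Y,\mathbb Ee^{Y'}\ge c$, and (9) gives
$$\mathbb Ee^{S_{ij}}\le Ce^{-(\gamma+1)|i-j|}.$$
When $(\ell_y,n_x)$ lies in the box, $|x-y|\le|i-j|+C$ and $|x|\ge|j|/2-C$. Therefore
$$\mathbb Ee^{Z_\gamma^\delta}\le C\sum_{i,j}e^{-|i-j|-|j|/2}<\infty.\qquad∎$$

## 5. Proofs of Theorems 2 and 3

Write $(f\star S)(x)=\sup_y[f(y)+S(y,x)]$.

**Lemma 10.** *Let $f_k\to f\in\mathrm{UC}$ in the hypograph sense. Let $S_k\to S$ locally uniformly, where $S:\mathbb R^2\to\mathbb R$ is continuous. Suppose that, for constants $\gamma\ge0$ and $Z$,*
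$$f_k(y)\le\gamma(1+|y|),\qquad S_k(y,x)\le Z+|x|-(\gamma+1)|x-y|.\tag{10}$$
*Then $f\star S$ is finite and continuous, and $f_k\star S_k\to f\star S$ locally uniformly. All these functions are at most $\gamma+Z+(\gamma+1)|x|$.*

*Proof.* By (10),
$$f_k(y)+S_k(y,x)\le\gamma+Z+(\gamma+1)|x|-|x-y|,\tag{11}$$
and the same holds for $f$ and $S$. This gives the upper bound.

Let $x_k\to x$. For any $y$, choose $y_k\to y$ with $f_k(y_k)\to f(y)$. This shows that
$$\liminf(f_k\star S_k)(x_k)\ge(f\star S)(x)>-\infty.$$
By (11), points that attain $(f_k\star S_k)(x_k)$ to within $1/k$ therefore stay bounded. Passing to convergent subsequences of these points gives $\limsup(f_k\star S_k)(x_k)\le(f\star S)(x)$.

So $(f_k\star S_k)(x_k)\to(f\star S)(x)$ whenever $x_k\to x$. This implies continuity of the limit and locally uniform convergence. ∎

By (3), for every $\gamma$ and $t_0$, the functions $\mathcal L_t$, $0<t\le t_0$, satisfy the second bound in (10) with a common finite random $Z$.

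**Proposition 11.** *Under the hypotheses of Theorem 2, $h_t^\delta\to h_0\star\mathcal L_t$ in law, both locally uniformly and in UC. Here $h_0$ and $\mathcal L$ are independent.*

*Proof.* It suffices to prove this along a subsequence of any given sequence $\delta\to0$. By Skorokhod's representation theorem, we may assume that $h_0^\delta\to h_0$ almost surely in the hypograph sense, independently of the coupling (8). Passing to a subsequence, we may assume that (8) holds almost surely.

Let $f^\delta$ equal $h_0^\delta$ on $\frac12\delta^2\mathbb Z$ and $-\infty$ elsewhere. Then $f^\delta\le h_0^\delta$, and each value of $h^\delta_0$ is at most the value of $f^\delta$ at one of the adjacent lattice points. So $f^\delta\to h_0$ in the hypograph sense as well. By (1),
$$h_t^\delta=f^\delta\star S^\delta\quad\text{at the interpolation nodes of }h_t^\delta.$$

Let $\kappa>0$. By the hypothesis and Lemma 9, we can choose $\gamma$, and then $Z$, so that the event
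$$\mathcal E_\delta=\big\{h_0^\delta\le\gamma(1+|\cdot|),\ Z^\delta_{\gamma+1}\le Z\big\}$$
has probability at least $1-\kappa$ for small $\delta$. For each outcome, apply Lemma 10 along those $\delta$ for which $\mathcal E_\delta$ occurs. This gives, for every $L$,
$$\mathbf 1_{\mathcal E_\delta}\sup_{|x|\le L}\big|h_t^\delta(x)-(h_0\star\mathcal L_t)(x)\big|\to0\quad\text{almost surely}.$$
On $\mathcal E_\delta$, (11) also gives a fixed linear upper bound on $h_t^\delta$. Since $\kappa$ is arbitrary, both assertions follow. ∎

**Identification at a fixed time.** We claim that for every $f\in\mathrm{UC}$ and $t>0$,
$$f\star\mathcal L_t\overset{d}{=}\mathfrak h(t,\cdot\,;f).\tag{12}$$
Both sides are continuous functions, so it suffices to compare finite-dimensional distributions.

Suppose first that $\{f>-\infty\}$ is finite, with largest point $0$. Propositions 8 and 11, applied to the data (7), identify the two sides of (12) as limits of the same random vectors. Translation invariance extends (12) to all finitely supported $f$.

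For general $f$, enumerate a countable dense subset of the graph $\{(y,f(y)):f(y)>-\infty\}$. Let $f_k$ agree with $f$ at the first $k$ of these points, and equal $-\infty$ elsewhere. Since $f_k\le f$, upper semicontinuity and density give $f_k\to f$ in UC. Let $k\to\infty$ in (12) for $f_k$, using Lemma 10 on the left and the continuity in (A) on the right. This proves (12).

**Proof of Theorem 2.** Combine Proposition 11 with (12), conditionally on $h_0$. ∎

**Proof of Theorem 3.** By time stationarity, take $s=0$. Put $\tilde h_0=f$ and $\tilde h_t=f\star\mathcal L_t$. By (B), for $t'>t$,
$$\tilde h_{t'}=\tilde h_t\star\mathcal L(\cdot,t;\cdot,t').$$
The last factor is independent of $(\tilde h_r)_{r\le t}$ and has the law of $\mathcal L_{t'-t}$. So $\tilde h$ is Markov, and by (12) its transition probabilities are those of the KPZ fixed point.

It remains to check path continuity. By (11), the functions $\tilde h_t$, $t\le t_0$, have a common linear upper bound. Continuity at $t>0$ follows from Lemma 10 with $S_k=\mathcal L_{t_k}$, where $t_k\to t$.

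Finally let $t\downarrow0$. By (3), $\tilde h_t(x)\ge f(x)-o(1)$. If $x_t\to x$ and $\kappa>0$, then (3) and the linear bound on $f$ show that the contribution of $|y-x|\ge\kappa$ to $\tilde h_t(x_t)$ tends to $-\infty$. The other $y$ contribute at most $\sup_{|y-x|<\kappa}f(y)+o(1)$. Upper semicontinuity now gives $\limsup\tilde h_t(x_t)\le f(x)$. Hence $\tilde h_t\to f$ in UC. ∎
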